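\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Fb}{\overline F}
\newcommand{\Ft}{\widetilde F}
\newcommand{\Ub}{\overline U}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\dv}{\operatorname{div}_*}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Averaging in total variation for fully coupled slow-fast systems of stochastic evolution equations with white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

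\begin{abstract}
We study the averaging principle for fully coupled slow-fast systems in Hilbert spaces in which both equations are driven by white noise. The coefficients are only Lipschitz continuous, and neither the fast nor the averaged drift has to be contractive. When the averaged drift is confining, we prove that the laws of the slow trajectory and of the averaged one on $[0,T]$, $T\ge1$, are at total variation distance $O(\sqrt{\e T})$. The two processes are therefore statistically indistinguishable up to times $o(1/\e)$. We also prove that their laws at time $t$ are at total variation distance $O(\e)$, uniformly in $t\ge1$, and that so are the stationary laws. Both orders are optimal. In particular the weak order for reaction-diffusion systems with additive space-time white noise is $1$, even for discontinuous observables. Finally, on bounded time intervals, convergence in total variation holds for arbitrary bounded Borel coefficients.
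\end{abstract}

\section{Introduction}
Let $H,K$ be Hilbert spaces and let $\e>0$ be small. The object of this paper is the system
\begin{equation}\label{sys}
\begin{cases}
dU^\e_t=\big(A_1U^\e_t+F(U^\e_t,V^\e_t)\big)dt+dW^1_t, & U^\e_0=u\in H,\\
dV^\e_t=\e^{-1}\big(A_2V^\e_t+G(U^\e_t,V^\e_t)\big)dt+\e^{-1/2}dW^2_t, & V^\e_0=v\in K,
\end{cases}
\end{equation}
where $A_1,A_2$ are negative self-adjoint operators and $W^1,W^2$ are independent cylindrical Wiener processes with identity covariance. The model case is a pair of reaction-diffusion equations on an interval forced by space-time white noise. The averaging principle replaces $U^\e$ by the solution of
\begin{equation}\label{avg}
d\Ub_t=\big(A_1\Ub_t+\Fb(\Ub_t)\big)dt+dW^1_t,\quad \Ub_0=u,\qquad \Fb(x)=\int_KF(x,y)\,\mu^x(dy),
\end{equation}
where $\mu^x$ is the invariant measure of the frozen equation
\begin{equation}\label{frozen}
dy_t=\big(A_2y_t+G(x,y_t)\big)dt+dw_t .
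\end{equation}
Anyone who uses \eqref{avg} in place of \eqref{sys} needs to know which statistics it predicts, with what error, and for how long.

The principle goes back to \cite{Kh} for diffusions and to \cite{CF,Ce} for reaction-diffusion systems; see \cite{SXX,CZ} for irregular coefficients. In finite dimension the strong and weak orders are $1/2$ and $1$. In infinite dimension these orders are reached, in some cases up to an arbitrarily small loss, when the slow equation has no noise \cite{Br12} or a spatially regular one \cite{Br20,FWLL,GSX,RXY}. For instance the weak order $1$ is proved in \cite{GSX} when the slow covariance $Q$ satisfies $\operatorname{Tr}(-A_1Q)<\infty$.

Less is known for white noise. In \cite{Br20} the fast motion does not depend on the slow one, and for space-time white noise the strong and weak orders obtained are at most $1/4$ and $1/2$. Their optimality and the coupled case are left open there. De Feo \cite{dF}, whose work is our starting point, reaches the strong order $1/2$. He too assumes that $G$ does not depend on the slow variable, and that $A_2+G$ is strongly dissipative. The rates in these papers hold on a fixed time interval, and the weak ones require smooth observables.

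For finite-dimensional diffusions, weak estimates uniform in time are given in \cite{CDGOS,XZ}, and entropy and forward-backward martingale methods are used in \cite{LLO,Pe,HNS}.

Here we compare \eqref{sys} and \eqref{avg} in total variation. We assume that $F,G$ are Lipschitz, that the fast drift is dissipative at large distances and that the averaged drift is confining (Hypotheses \ref{h1}--\ref{h4}). Both equations may have several wells. Theorems \ref{t1} and \ref{t2} give, for small $\e$,
\begin{align}
d_{TV}\big(\Law(U^\e|_{[0,T]}),\Law(\Ub|_{[0,T]})\big)&\le C\sqrt{\e T}\qquad\text{for all }T\ge1,\label{i1}\\
\sup_{t\ge1}\,d_{TV}\big(\Law(U^\e_t),\Law(\Ub_t)\big)&\le C\e .\label{i2}
\end{align}
In \eqref{i2} we ask that $u\in D((-A_1)^\theta)$ for some $\theta>0$. By \eqref{i1}, the two processes can be coupled so that, with probability tending to one, they are \emph{equal} up to any time $T=o(1/\e)$. Estimate \eqref{i2} extends to the invariant measures. It settles, for white noise, the question of the weak order raised in \cite{Br20}, including the coupled case. Neither the orders nor the horizon $1/\e$ can be improved (Proposition \ref{sharp}). Moreover, by Theorem \ref{t3}, the left side of \eqref{i1} tends to zero for fixed $T$ whenever $F,G$ are bounded and Borel.

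These are statements about laws, and they do not contain the same-noise estimate of \cite{dF}. We do not treat the more general covariances allowed there, nor multiplicative noise or superlinear drifts.

The obstacle to \eqref{i2} is the following. The corrector method applies the operator $\A=\frac12\operatorname{Tr}D_u^2+\ip{A_1u}{D_u}$ to a function $\chi(u,v)$ built from $F$ and $G$, and for white noise neither term is defined in general. We never estimate the two terms separately. Our main tool, Lemma \ref{key}, is the identity
\[
\E\,\A\chi(U^\e_t,V^\e_t)=\E\ip{J_t}{D_u\chi(U^\e_t,V^\e_t)}
\]
for Galerkin approximations, with $J_t$ bounded in $L^4(\Omega;H)$ uniformly in $\e$ and in the dimension. It also leads to the filtering estimate behind \eqref{i1}.

Section \ref{s2} contains the assumptions and section \ref{s3} the a priori estimates. Sections \ref{s4} and \ref{s5} deal with the fast motion and with the averaged equation. In section \ref{s6} we prove Lemma \ref{key} and two consequences. The main theorems and an application are in section \ref{s7}. Two proofs are postponed to the appendices.

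\section{Setup and assumptions}\label{s2}
The spaces $H,K$ are real and separable. We write $|\cdot|$ for their norms and for operator norms, $|\cdot|_{HS}$ for the Hilbert--Schmidt norm and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For a function $\phi$, possibly vector valued, $[\phi]$ is the Lipschitz constant, $|\phi|_\infty$ the sup norm, and $|\phi|_w=\sup_x|\phi(x)|/(1+|x|)$. For probability measures we set
\[
d_{TV}(\nu,\nu')=\sup_E|\nu(E)-\nu'(E)|,\qquad d_w(\nu,\nu')=\sup_{|\phi|_w\le1}|\nu(\phi)-\nu'(\phi)|\ge 2d_{TV}(\nu,\nu'),
\]
and $\Ent(\nu|\nu')$ is the relative entropy. Pinsker's inequality reads $2d_{TV}^2\le\Ent$.

\begin{hypothesis}\label{h1}
$A_1,A_2$ are self-adjoint and have orthonormal eigenbases, $A_1e_k=-\alpha_ke_k$ and $A_2e_k'=-\beta_ke_k'$, with $\alpha_k,\beta_k>0$. For some $\zeta\in(0,1)$ and $L>0$ we have $\sum_k\alpha_k^{-\zeta}+\sum_k\beta_k^{-\zeta}\le L$.
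\end{hypothesis}
It follows that $|e^{tA_i}|_{HS}\le Ct^{-\zeta/2}e^{-ct}$ and $\sum_k\beta_k^{-1}\le C$. For $z=(u,v)$ we set
\[
\kappa=\tfrac{1-\zeta}{2},\qquad |u|_\theta=|(-A_1)^\theta u|,\qquad \Lambda_\theta(z)=1+|u|_\theta+|v|,\qquad \Lambda=\Lambda_0 .
\]

\begin{hypothesis}\label{h2}
$F:H\times K\to H$ and $G:H\times K\to K$ satisfy $[F],[G]\le L$ and $|F|+|G|\le L\Lambda$.
\end{hypothesis}

\begin{hypothesis}\label{h3}
There is $\delta>0$ such that, for $x\in H$, $y\in K$ and $h\in D(A_2)$,
\[
\ip{A_2h+G(x,y+h)-G(x,y)}{h}\le L-\delta|h|^2 .
\]
\end{hypothesis}

\begin{remark}
Strong dissipativity is the same inequality without the constant $L$. Hypothesis \ref{h3} is preserved, with other constants, when any bounded function is added to $G$.
\end{remark}

Hypotheses \ref{h1}--\ref{h3} are in force everywhere, except in Theorem \ref{t3}. Under them \eqref{sys} has a unique mild solution, with continuous paths \cite{DZ}. We take $\e\le1$ and write $Z=(U,V)=(U^\e,V^\e)$. Its transition semigroup is $\mathcal P_t$, and $\mathcal F_t$, $\mathcal F^U_t$ are the augmented filtrations of $Z$ and $U$. \emph{The constants $C,c>0$ depend only on $\zeta,L,\delta$, on exponents of integrability and on parameters that are indicated. They never depend on $\e$, $z$ or the dimension.}

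We call the system \emph{regular} if $H,K$ are finite dimensional and $F,G$ are smooth, with bounded derivatives of every positive order. The next statement, proved in Appendix \ref{appA}, reduces the problem to this case.

\begin{proposition}\label{approx}
Equation \eqref{frozen} has a unique invariant measure $\mu^x$, and $[\Fb]+|\Fb(0)|\le C$. There are regular systems on subspaces of $H\times K$, satisfying Hypotheses \ref{h1}--\ref{h3} with constants $\zeta,3L,\delta$ and started at spectral projections of $z$, whose solutions $Z^n$ and averaged solutions $\Ub^n$ converge to $Z$ and $\Ub$, uniformly on $[0,1]$, in every $L^p(\Omega)$.
\end{proposition}

The last assumption is used only where it is mentioned.
\begin{hypothesis}\label{h4}
$\ip{A_1x+\Fb(x)}{x}\le L-\delta|x|^2$ for every $x\in D(A_1)$.
\end{hypothesis}

We shall use three known results.
\begin{itemize}
\item[(P)] \emph{Gaussian Poincar\'e inequality} \cite{Pi}. A real Wiener functional $X$ with Malliavin derivative $\mathcal DX$ satisfies $\|X-\E X\|_q\le C_q\big\||\mathcal DX|_{L^2(dt)}\big\|_q$ for $q\ge1$, where $C_q$ depends only on $q$.
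\item[(E)] \emph{Entropy and energy} \cite{Fo,Le}. If $I$ is a Wiener process and $b$ is progressive, the law of $I+\int_0^\cdot b_sds$ on $[0,t]$ has entropy at most $\frac12\E\int_0^t|b_s|^2ds$ relative to Wiener measure. Conversely, let $W$ be a $\QQ$-Wiener process independent of $\mathcal G_0$, let $\mathcal G_r=\mathcal G_0\vee\sigma(W_s,s\le r)$, and let $\PP\sim\QQ$ on $\mathcal G_t$. Then $W-\int_0^\cdot\gamma_sds$ is a $(\PP,\mathcal G_r)$-Wiener process for a progressive $\gamma$, and
\[
\Ent_{\mathcal G_r}(\PP|\QQ)=\Ent_{\mathcal G_0}(\PP|\QQ)+\tfrac12\E_\PP\int_0^r|\gamma_s|^2ds,\qquad r\le t.
\]
\item[(H)] \emph{Harris' theorem} (see \cite[Theorem 1.5]{HMS}). Let $P$ be a Markov kernel on a separable Hilbert space. Assume that $\int|y|P(x,dy)\le a|x|+C$ with $a<1$, and that $\sup_{|x|,|x'|\le R}d_{TV}(P(x,\cdot),P(x',\cdot))<1$ for every $R$. Then $P$ has a unique invariant measure $\pi$, and $|P^n\phi-\pi(\phi)|_w\le Ce^{-cn}|\phi|_w$, with constants depending only on these bounds.
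\end{itemize}

\section{A priori estimates}\label{s3}
Let $\Gamma^1_t=\int_0^te^{(t-s)A_1}dW^1_s$ and $\Gamma^2_t=\e^{-1/2}\int_0^te^{(t-s)A_2/\e}dW^2_s$. These variables are Gaussian, and expanding in the eigenbases gives
\begin{equation}\label{conv}
\|(-A_i)^\kappa\Gamma^i_t\|_p\le C,\qquad \|\Gamma^1_t\|_p\le C(t\wedge1)^\kappa,\qquad\|\Gamma^2_t\|_p\le C\big((t/\e)\wedge1\big)^\kappa .
\end{equation}

\begin{lemma}\label{apriori}
For $p\ge2$ and $0<s\le t\le1$,
\begin{align}
\|Z_t\|_p&\le C\Lambda(z), & \|V_1\|_p&\le C(1+|u|+\e|v|),\label{a1}\\
\|(-A_1)^\kappa U_s\|_p&\le Cs^{-\kappa}\Lambda(z), & \|U_t-U_s\|_p&\le C\big(\tfrac{t-s}{s}\big)^\kappa\Lambda(z).\label{a2}
\end{align}
If moreover $\e\le s\le t\le s+\e$, then
\begin{equation}\label{a3}
\|(-A_2)^\kappa V_s\|_p\le C\Lambda(z),\qquad \|Z_t-Z_s\|_p\le C\big(\tfrac{t-s}{\e}\big)^\kappa\Lambda(z).
\end{equation}
\end{lemma}
\begin{proof}
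By Proposition \ref{approx} we may assume that the system is regular. Let $m=(1+|V-\Gamma^2|^2)^{1/2}$. Hypothesis \ref{h3}, with $y=\Gamma^2$ and $h=V-\Gamma^2$, gives $\e m'\le-\delta m+C(1+|U|+|\Gamma^2|)$. Hence
\[
\|V_t\|_p\le e^{-\delta t/\e}|v|+C\big(1+\sup_{r\le t}\|U_r\|_p\big).
\]
We insert this in the mild equation for $U$. Gronwall's lemma yields $\|U_t\|_p\le C(1+|u|+\e|v|)$, and \eqref{a1} follows.

The first bound in \eqref{a2} follows from the mild equation, \eqref{conv} and $|(-A_1)^\kappa e^{rA_1}|\le Cr^{-\kappa}$. For the second, restart the mild equation at $s$ and use $|e^{rA_1}x-x|\le r^\kappa|x|_\kappa$. The same two steps applied to $V$, restarted at $s-\e$ and with time measured in units of $\e$, give \eqref{a3}.
\end{proof}

\section{Fast motion}\label{s4}
In this section the system is regular. For a continuous path $x(\cdot)$ in $H$ consider
\[
dy_t=\big(A_2y_t+G(x(t),y_t)\big)dt+dw_t,
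\]
with transition operators $P^x_{s,t}$. No constant will depend on $x(\cdot)$. The derivative $\xi_t$ of $y_t$ with respect to $y_s=y$ satisfies $|\xi_t|\le e^{L(t-s)}$. For $t\ge s+1$ the Bismut--Elworthy--Li formula \cite{EL} reads
\begin{equation}\label{bel}
\ip{DP^x_{s,t}\phi(y)}{h}=\E[\phi(y_t)S],\qquad S=\int_s^{s+1}\ip{\xi_rh}{dw_r},\qquad\|S\|_p\le C|h| .
\end{equation}
The first lemma is the reflection coupling argument of Eberle \cite{Eb}.

\begin{lemma}\label{mix}
We have $[P^x_{s,t}\phi]\le Ce^{-c(t-s)}[\phi]$. If $t\ge s+1$, also $[P^x_{s,t}\phi]\le Ce^{-c(t-s)}|\phi|_\infty$.
\end{lemma}
\begin{proof}
Couple two solutions by reflection until they meet, and let $r$ be their distance. Its drift is at most $\min(Lr,L/r-\delta r)\le a-\delta r$, where $a=L+\delta$, and its martingale part is twice a Brownian motion. Let $f(r)=\eta r+1-e^{-ar}$ with $\eta=ae^{-2a^2/\delta}$. Considering separately $r\le2a/\delta$ and $r>2a/\delta$, we find
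\[
2f''+(a-\delta r)f'\le-a^2e^{-ar}+\eta(a-\delta r)\le-\eta\delta r/2\le-cf .
\]
Thus $\E f(r_t)\le e^{-c(t-s)}f(r_s)$. Since $\eta r\le f(r)\le(\eta+a)r$, the first claim follows. For the second, apply it to $P^x_{t-1,t}\phi$ and use \eqref{bel}.
\end{proof}

We also need a pointwise form of this decay. Bounds of this type without global dissipativity are studied in \cite{Mo}; we prove the version that we use.

\begin{lemma}\label{grad}
Let $q=8/7$. For smooth $\phi$ with bounded derivatives and $n\in\mathbb N$,
\[
|DP^x_{0,n}\phi|\le Ce^{-cn}\big(P^x_{0,n}|D\phi|^q\big)^{1/q}.
\]
\end{lemma}
\begin{proof}
In \eqref{bel} take $|h|=1$ and $t=s+m$, with $m\ge1$ an integer. We may replace $S$ by $\hat S=\E[S|y_t]$, which is centered. By Lemma \ref{mix} and duality, $\|\hat S\|_1\le Ce^{-cm}$. Interpolating with $\|\hat S\|_{16}\le C$ gives $\|\hat S\|_8\le Ce^{-cm}$, with a smaller $c$.

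Fix $y_0$, and set $\psi_k=P^x_{k,n}\phi$ and $g_k=\|D\psi_k(y_k)\|_q$. By (P) on $[k,k+1]$, conditionally on $y_k$, we have $\|\psi_{k+1}(y_{k+1})-\psi_k(y_k)\|_q\le Cg_{k+1}$. For $k+m\le n$, H\"older's inequality in \eqref{bel} therefore gives
\[
g_k\le Ce^{-cm}\|\psi_{k+m}(y_{k+m})-\psi_k(y_k)\|_q\le Cme^{-cm}\max_{1\le j\le m}g_{k+j}.
\]
Fix $m$ with $Cme^{-cm}\le1/2$. Since $g_k\le e^{Lm}g_n$ for $k>n-m$, backward induction gives $g_k\le e^{Lm}2^{-\lfloor(n-k)/m\rfloor}g_n$ for all $k$. Take $k=0$.
\end{proof}

For constant $x$ write $P^x_t=P^x_{0,t}$. By Lemma \ref{mix}, $P_t^x$ is a strict contraction in the Wasserstein distance $W_1$ for large $t$. Hence $\mu^x$ exists, is unique, and $W_1(\delta_0,\mu^x)\le CW_1(\delta_0,\delta_0P^x_1)\le C(1+|x|)$. It follows that
\begin{equation}\label{equil}
|P^x_t\phi(y)-\mu^x(\phi)|\le Ce^{-ct}\Lambda(x,y)\min([\phi],|\phi|_\infty),\qquad t\ge0 .
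\end{equation}
Pairing with unit vectors extends \eqref{equil} and Lemma \ref{mix} to $H$-valued $\phi$. Define
\[
\Theta_t(x,y)=P^x_t[F(x,\cdot)](y),\qquad\Phi_t(x,y)=\Theta_t(x,y)-\Fb(x),\qquad\Ft=\Phi_0=F-\Fb .
\]
The function $\Phi_t(x,\cdot)$ solves the Kolmogorov equation of \eqref{frozen}.

\begin{lemma}\label{corr}
$\Fb$ is of class $C^1$, $[\Fb]+|\Fb(0)|\le C$, and for $t>0$
\[
|\Phi_t|+|D_u\Phi_t|\le Ce^{-ct}\Lambda,\qquad|D_v\Phi_t|\le Ce^{-ct},\qquad|D_v\Phi_t\,(-A_2)^{1/2}|\le Ct^{-1/2}e^{-ct}.
\]
\end{lemma}
\begin{proof}
The bounds on $\Fb(0)$, $\Phi_t$ and $D_v\Phi_t$ follow from \eqref{equil} and Lemma \ref{mix}. From $\xi_t=e^{tA_2}+\int_0^te^{(t-s)A_2}D_vG\,\xi_sds$ and Gronwall's lemma we get $|\xi_t(-A_2)^{1/2}|\le Ct^{-1/2}$ for $t\le1$. Since $\Theta_t=P^x_{t\wedge1}\Theta_{t-t\wedge1}$, this gives the last bound.

Let $\partial$ be the derivative in $x$ along a unit vector, and let $k_s=D_v\Theta_s\,\partial G$, so that $|k_s|\le Ce^{-cs}$. Differentiating the Kolmogorov equation yields
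\[
\partial\Theta_t=P^x_t\,\partial F+\int_0^tP^x_{t-s}k_s\,ds .
\]
By \eqref{equil}, this differs from the bounded function $\mu^x(\partial F)+\int_0^\infty\mu^x(k_s)ds$ by at most $C(1+t)e^{-ct}\Lambda$. Thus $\Theta_t$ and $\partial\Theta_t$ converge locally uniformly, the second limit is $\partial\Fb$, and the remaining claims follow.
\end{proof}

\section{Averaged equation}\label{s5}
Since $\Fb$ is Lipschitz, \eqref{avg} is well posed. Let $\overline P_t$ be its semigroup. In a regular system we call \emph{mollified drift} any convolution $B$ of $\Fb$ with a smooth probability density supported in the unit ball. We write $P^B_t$ for the semigroup of \eqref{avg} with $B$ in place of $\Fb$, and $Q_t=\int_0^te^{2sA_1}ds$.

\begin{lemma}\label{schauder}
Let the system be regular, $\phi\in C_c^\infty(H)$ and $\psi_r=P^B_r\phi$. Then, uniformly in $B$,
\[
|D^k\psi_r|_w\le Cr^{-k/2}|\phi|_w,\qquad k=0,1,2,\quad0<r\le1 .
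\]
\end{lemma}
\begin{proof}
The cases $k=0,1$ follow from the moment bounds and the Bismut--Elworthy--Li formula. By the semigroup property it remains to show that $m(r):=|D^2\psi_r|_w\le Cr^{-1/2}|D\phi|_w$ when $\phi$ is smooth with bounded derivatives. For such $\phi$ the function $m$ is bounded on $[0,1]$, and differentiating the flow gives $|D\psi_r|_w\le C|D\phi|_w$.

Fix $x$. Let $x_s$ solve $\dot x_s=A_1x_s+B(x_s)$ with $x_0=x$, and put $X^h_s=x_s+e^{sA_1}h+\Gamma^1_s$. It\^o's formula gives
\[
\psi_r(x+h)=\E\phi(X^h_r)+\int_0^r\E k_s(X^h_s)ds,\qquad k_s=\ip{B-B(x_s)}{D\psi_{r-s}}.
\]
Since $|Q_s^{-1/2}e^{sA_1}|\le s^{-1/2}$, Gaussian integration by parts shows that the Hessian of $h\mapsto\E k(X^h_s)$ at $0$ has norm at most $s^{-1/2}\|Dk(X^0_s)\|_2$. We apply this to $\phi$ and to $k_s$, using $|B(X^0_s)-B(x_s)|\le C|\Gamma^1_s|$ and $1+|X^0_s|\le C(1+|x|)(1+|\Gamma^1_s|)$. The result is
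\[
m(r)\le Cr^{-1/2}|D\phi|_w+C\int_0^rs^{-1/2}m(r-s)ds .
\]
The singular Gronwall lemma concludes the proof.
\end{proof}

\begin{lemma}\label{harris}
Under Hypothesis \ref{h4}, in any dimension, $\|\Ub_1\|_4\le e^{-\delta}|u|+C$. Moreover \eqref{avg} has a unique invariant measure $\overline\pi$, and $|\overline P_t\phi-\overline\pi(\phi)|_w\le Ce^{-ct}|\phi|_w$ for $t\ge0$.
\end{lemma}
\begin{proof}
The function $m=(1+|\Ub-\Gamma^1|^2)^{1/2}$ satisfies $m'\le-\delta m+C(1+|\Gamma^1|)$, which gives the first claim.

Given $u'$, the process $\Ub_t+(1-t)e^{tA_1}(u'-u)$ starts at $u'$ and equals $\Ub_1$ at time $1$. It solves \eqref{avg} with an additional drift bounded by $C(1+|u-u'|)$. By Girsanov's theorem, $\Ent(\overline P_1(u,\cdot)|\overline P_1(u',\cdot))\le C(1+|u-u'|)^2$. The Bretagnolle--Huber inequality $d_{TV}\le1-\frac12e^{-\Ent}$ shows that (H) applies to $\overline P_1$.
\end{proof}

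\section{Preliminary results}\label{s6}
In this section the system is regular. We first transfer Lemma \ref{grad} to the coupled system. The two components are decoupled by a change of measure, a device also used in \cite{Pe}. In Lemma \ref{step} and in the proof of Lemma \ref{key}, derivatives of a vector valued $\psi$ are measured in the Hilbert--Schmidt norm.

\begin{lemma}\label{step}
There are $N\in\mathbb N$ and $\e_0\in(0,1/N]$, depending only on $\zeta,L,\delta$, with the following property. If $\e\le\e_0$, $\tau=N\e$, and $\psi$ is a smooth map with bounded derivatives from $H\times K$ to a Euclidean space, then
\[
|D_v\mathcal P_\tau\psi(z)|_{HS}\le\tfrac12\|D_v\psi(Z_\tau)\|_{4/3}+C\e\|D_u\psi(Z_\tau)\|_{4/3}.
\]
\end{lemma}
\begin{proof}
By Minkowski's inequality it suffices to treat real $\psi$. Fix $N$ and let $C_N$ denote constants that may depend on it. Write $f=\|D_u\psi(Z_\tau)\|_{4/3}$ and $g=\|D_v\psi(Z_\tau)\|_{4/3}$.

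By Gronwall's lemma, the derivative of $Z$ along a unit Cameron--Martin direction is bounded by $C_N$ on $[0,\tau]$. The slow equation then bounds that of $U_\tau$ by $\sqrt\tau+C_N\tau$. Hence (P) gives
\begin{equation}\label{locP}
\|\psi(Z_\tau)-\E\psi(Z_\tau)\|_{4/3}\le C_N(\sqrt\e f+g).
\end{equation}

Let $(x_s,y_s)$ solve \eqref{sys} without noise, starting at $z$, and set $\tilde U_s=x_s+\Gamma^1_s$. For a unit vector $h\in K$ and $|a|\le1$, let $\tilde V^a$ solve the fast equation with input $\tilde U$ and initial value $v+ah$. Put
\[
\Delta^a_s=F(\tilde U_s,\tilde V^a_s)-F(x_s,y_s),\qquad\mathcal E_a=\exp\Big(\int_0^\tau\ip{\Delta^a_s}{dW^1_s}-\frac12\int_0^\tau|\Delta^a_s|^2ds\Big).
\]
Gronwall's lemma gives $\int_0^\tau|\Delta^a_s|^2ds\le C_N\int_0^\tau(1+|\Gamma^1_s|^2+|\Gamma^2_s|^2)ds$, whatever $z$ is. A centered Gaussian vector $X$ satisfies $\E e^{\lambda|X|^2}\le(1-2\lambda\E|X|^2)^{-1/2}$ when $0\le2\lambda\E|X|^2<1$. So, by Jensen's inequality in time, for each fixed integer $k$
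\begin{equation}\label{dens}
1\le\E\,\mathcal E_a^k\le\Big(\E\exp\Big((2k^2-k)\int_0^\tau|\Delta^a_s|^2ds\Big)\Big)^{1/2}\longrightarrow1\qquad(\e\to0),
\end{equation}
uniformly in $z,h,a$. Here $\E\,\mathcal E_a=1$ for small $\e$ by Novikov's criterion.

By Girsanov's theorem, $\mathcal P_\tau\psi(u,v+ah)=\E[\psi(\tilde U_\tau,\tilde V^a_\tau)\mathcal E_a]$. We differentiate at $a=0$, which \eqref{dens} justifies, and denote this derivative by a prime. Let $\QQ=\mathcal E_0\PP$. Under $\QQ$, the process $\tilde Z=(\tilde U,\tilde V^0)$ has the law of $Z$, and $\hat W=W^1-\int\Delta^0ds$ is a Wiener process. We obtain
\begin{align*}
\ip{D_v\mathcal P_\tau\psi(z)}{h}={}&\E\ip{D_v\psi(\tilde Z_\tau)}{\tilde V'_\tau}+\E_\QQ\big[\ip{D_v\psi(\tilde Z_\tau)}{\tilde V'_\tau}(1-\mathcal E_0^{-1})\big]\\
&+\E_\QQ\Big[\psi(\tilde Z_\tau)\int_0^\tau\ip{\Delta'_s}{d\hat W_s}\Big],
\end{align*}
where $|\tilde V'|+|\Delta'|\le C_N$.

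In the first term we condition on $W^1$ and apply Lemma \ref{grad} with $x(s)=\tilde U_{\e s}$. By H\"older's inequality the term is at most
\[
Ce^{-cN}\|D_v\psi(\tilde Z_\tau)\|_{L^{8/7}(\PP)}\le Ce^{-cN}(\E\,\mathcal E_0^{-6})^{1/8}g .
\]
The second term is at most $C_N\|1-\mathcal E_0^{-1}\|_{L^4(\QQ)}\,g$, and this norm tends to zero by \eqref{dens}. In the third term the stochastic integral is centered and has $L^4(\QQ)$ norm at most $C_N\sqrt\e$. By \eqref{locP} this term is at most $C_N(\e f+\sqrt\e g)$. We now choose $N$ large and then $\e_0$ small.
\end{proof}

From now on $N$ is fixed, $\e\le\e_0$ and $\tau=N\e$.

\begin{lemma}\label{time}
For $0<2t_1\le s\le s'\le1$,
\[
d_{TV}(\Law(Z_s),\Law(Z_{s'}))\le C(t_1)\big((s'-s)^\kappa+\e\big)\Lambda(z).
\]
\end{lemma}
\begin{proof}
Let $\phi\in C_c^\infty(H\times K)$ with $|\phi|_\infty\le1$, and let $t\le1$. Set $f(r)=\|D_u\mathcal P_{t-r}\phi(Z_r)\|_2$ and $g(r)=\|D_v\mathcal P_{t-r}\phi(Z_r)\|_2$. Over a time at most $\tau$ the derivative of the flow is bounded by some $C_1$, and that of $U$ with respect to $u$ by $1+C\e$. Together with Lemma \ref{step} this gives
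\[
f(r)\le(1+C\e)f(r+\tau)+C_1g(r+\tau),\qquad g(r)\le\tfrac12g(r+\tau)+C\e f(r+\tau).
\]
Thus $(f+2C_1g)(r)\le(1+C\e)(f+2C_1g)(r+\tau)$. Iterating, and using the bound $C_1$ on the last incomplete step, we get $(f+g)(0)\le C(f+g)(r)$ for all $r\le t$. By It\^o's isometry $\int_0^t(f^2+\e^{-1}g^2)dr\le1$. Hence $|D\mathcal P_t\phi|_\infty\le Ct^{-1/2}$.

Applying Lemma \ref{step} $\lfloor t_1/2\tau\rfloor$ times, we then find
\[
|D_v\mathcal P_{t_1}\phi|_\infty\le C(2^{-t_1/2\tau}+\e)t_1^{-1/2}\le C(t_1)\e .
\]
Finally write $\E\phi(Z_s)=\E\mathcal P_{t_1}\phi(Z_{s-t_1})$, do the same for $s'$, and use \eqref{a1} and \eqref{a2}.
\end{proof}

\begin{lemma}\label{drift}
For $2\e\le t\le1$ we have $\big\|\int_0^tA_1e^{(t-s)A_1}F(Z_s)ds\big\|_4\le C\Lambda(z)$.
\end{lemma}
\begin{proof}
We use that $|A_1e^{rA_1}|\le1/r$, and that the integral of $A_1e^{rA_1}$ over any interval has norm at most $1$. The part $s\le t/2$ is bounded by \eqref{a1}. On $[t-\e,t]$ add and subtract $F(Z_t)$ and use \eqref{a3}. On $[t/2,t-\e]$ write
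\[
F(Z_s)=\Fb(U_t)+\big(\Fb(U_s)-\Fb(U_t)\big)+\Ft(Z_s).
\]
The first two terms contribute at most $C\Lambda(z)$, by \eqref{a1} and \eqref{a2}.

For the third, let $s<r$ and apply It\^o's formula to $\sigma\mapsto\Phi_{(r-\sigma)/\e}(U_s,V_\sigma)$ on $[s,r]$. The drift is $\e^{-1}D_v\Phi_{(r-\sigma)/\e}\,\big(G(U_\sigma,V_\sigma)-G(U_s,V_\sigma)\big)$. So Lemma \ref{corr} and \eqref{a2} give
\[
\big\|\E[\Ft(Z_r)|\mathcal F_s]\big\|_2\le C\big(e^{-c(r-s)/\e}+((r-s)/s)^\kappa\big)\Lambda(z).
\]
For $x=2^j\e\le t/2$, $j\ge0$, let $Y_x$ be the integral of $A_1e^{(t-s)A_1}\Ft(Z_s)$ over $[t-2x,t-x]\cap[t/2,t]$. Expanding the square and conditioning on the earlier time, we get
\[
\|Y_x\|_2^2\le C\big(\e/x+(x/t)^\kappa\big)\Lambda(z)^2 .
\]
Also $\|Y_x\|_8\le C\Lambda(z)$. Since $\|Y_x\|_4\le\|Y_x\|_2^{1/3}\|Y_x\|_8^{2/3}$, the sum of $\|Y_x\|_4$ over $j$ is at most $C\Lambda(z)$.
\end{proof}

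For a vector field $Y:H\times K\to H$ and a real function $\chi$ put
\[
\dv Y=\tfrac12\operatorname{div}_uY+\ip{A_1u}{Y},\qquad\A\chi=\dv D_u\chi .
\]
Note that $\dv(\chi Y)=\chi\dv Y+\frac12\ip{D_u\chi}{Y}$. We come to the main result of the section. Its proof starts from an integration by parts along an adapted control, in the manner of Bismut; see \cite{Wa}. The resulting weight has size $\e^{-1/2}$, and the point is that its conditional expectation is bounded.

\begin{lemma}\label{key}
Let $2\e\le t\le1$. There is an $H$-valued random variable $J_t$ such that
\begin{equation}\label{ibp}
\E\dv Y(Z_t)=\E\ip{Y(Z_t)}{J_t}
\end{equation}
for every smooth $Y$ which has polynomial growth together with its derivatives. Moreover
\begin{equation}\label{score}
\|J_t\|_4\le Ct^{\theta-1}\Lambda_\theta(z),\qquad0\le\theta\le\kappa .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: the formula.} For $s<t$ define the operators
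\begin{gather*}
\sigma_s=Q_se^{(t-s)A_1}Q_t^{-1},\qquad\eta_s=\frac1\e\int_0^s\frac{t-s}{t-r}\,e^{(s-r)A_2/\e}D_uG(Z_r)\sigma_r\,dr,\\
a_s=\frac{\e\,\eta_s}{t-s}+D_vG(Z_s)\eta_s .
\end{gather*}
Then $(\sigma_0,\eta_0)=(0,0)$ and $(\sigma_s,\eta_s)\to(I,0)$ as $s\to t$. Differentiating, we find
\[
\dot\sigma_s=A_1\sigma_s+e^{(t-s)A_1}Q_t^{-1},\qquad\e\dot\eta_s=A_2\eta_s+D_uG\,\sigma_s+D_vG\,\eta_s-a_s .
\]
The operator $\sigma_s$ is diagonal and $0\le\sigma_s\le e^{(t-s)A_1}$. Hypothesis \ref{h1} therefore gives $|\sigma_s|\le1$, $|\sigma_s|_{HS}\le C(t-s)^{-\zeta/2}$, $|\eta_s|_{HS}\le C$, and
\begin{equation}\label{as}
|a_s|_{HS}\le C+C\int_0^\infty\frac{(x/\e)^{-\zeta/2}}{t-s+x}dx\le C\Big(1+\Big(\frac{t-s}{\e}\Big)^{-\zeta/2}\Big)=:\bar a(s).
\end{equation}
For $h\in H$, perturb $(W^1,W^2)$ in the adapted Cameron--Martin direction with density
\[
\Big(\big(e^{(t-s)A_1}Q_t^{-1}-D_uF\,\sigma_s-D_vF\,\eta_s\big)h,\ -\e^{-1/2}a_sh\Big).
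\]
It is square integrable because $\zeta<1$. By the differential equations above, the derivative of $Z_s$ in this direction is $(\sigma_sh,\eta_sh)$. That of $Z_t$ is therefore $(h,0)$. Integration by parts on Wiener space gives
\[
\E\ip{D_u\phi(Z_t)}{h}=\E\big[\phi(Z_t)\ip{Q_t^{-1}\Gamma^1_t-M^1-M^2}{h}\big],
\]
where
\[
M^1=\int_0^t(D_uF\,\sigma_s+D_vF\,\eta_s)^*dW^1_s,\qquad M^2=\e^{-1/2}\int_0^ta_s^*dW^2_s .
\]
So \eqref{ibp} holds with $J_t=\E\big[A_1U_t+\frac12(Q_t^{-1}\Gamma^1_t-M^1-M^2)\,\big|\,Z_t\big]$.

\emph{Step 2: all terms but $M^2$.} We expand $U_t$ by the mild equation. The initial datum gives $|A_1e^{tA_1}u|\le t^{\theta-1}|u|_\theta$, and the drift is covered by Lemma \ref{drift}. The two Gaussian terms are unbounded in the dimension, but their sum $(A_1+\frac12Q_t^{-1})\Gamma^1_t$ has second moment
\[
\sum_k\frac{\alpha_ke^{-2t\alpha_k}}{2(e^{2t\alpha_k}-1)}\le\frac1{4t}\sum_ke^{-2t\alpha_k}\le Ct^{-1-\zeta}=Ct^{2(\kappa-1)} .
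\]
Finally $\|M^1\|_4\le C$ by the Burkholder--Davis--Gundy inequality.

\emph{Step 3: $\|\E[M^2|Z_t]\|_4\le C$.} By duality it suffices to bound $\E\ip{X(Z_t)}{M^2}$ for $X\in C_c^\infty(H\times K;H)$ with $\|X(Z_t)\|_{4/3}\le1$. With $\psi_s=\mathcal P_{t-s}X$ we have
\[
X(Z_t)-\E X(Z_t)=\int_0^tD_u\psi_s(Z_s)dW^1_s+\e^{-1/2}\int_0^tD_v\psi_s(Z_s)dW^2_s .
\]
Let $f(s)=\|D_u\psi_s(Z_s)\|_{4/3}$ and $g(s)=\|D_v\psi_s(Z_s)\|_{4/3}$. The Burkholder--Davis--Gundy and Doob inequalities for Hilbert space valued martingales, followed by Minkowski's inequality (as $4/3\le2$), give
\[
\int_0^t(f^2+\e^{-1}g^2)ds\le C .
\]
By Lemma \ref{step} and the Markov property, $g(s)\le\frac12g(s+\tau)+C\e f(s+\tau)$ for $s\le t-\tau$. Let $f_j,g_j$ be the $L^2$ norms of $f,g$ on $I_j=(t-(j+1)\tau,t-j\tau]\cap[0,t]$. At most $C/\e$ of these intervals are nonempty, and $g_{j+1}\le\frac12g_j+C\e f_j$. Summing and using the Cauchy--Schwarz inequality,
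\[
\sum_jg_j\le2g_0+C\e\sum_jf_j\le C\sqrt\e .
\]
By \eqref{as}, $\|\bar a\|_{L^2(I_j)}\le C\sqrt\e$ for every $j$. Therefore
\[
|\E\ip{X(Z_t)}{M^2}|\le\e^{-1}\int_0^t\bar a(s)g(s)ds\le C\e^{-1/2}\sum_jg_j\le C .\qedhere
\]
\end{proof}

The bound \eqref{a2} gives $U$ only the H\"older exponent $\kappa<1/2$. Its real Lipschitz functionals nevertheless have exponent $1/2$ in mean square. For stationary reversible processes this follows from the Lyons--Zheng decomposition \cite{LZ}. Here Lemma \ref{key} takes the place of reversibility.

\begin{lemma}\label{half}
For $2\e\le s\le t\le1$,
\[
\big\|(-A_2)^{-1/2}\big(G(U_t,V_s)-G(U_s,V_s)\big)\big\|_2\le C\Big(\sqrt{t-s}+\frac{t-s}{s}\Lambda(z)\Big).
\]
\end{lemma}
\begin{proof}
Since $\sum_k\beta_k^{-1}\le C$, it suffices to prove the same bound for $\chi(U_t,V_s)-\chi(Z_s)$, where $\chi=\ip{G}{e_k'}/L$. Let $R_r$ be the Ornstein--Uhlenbeck semigroup generated by $\A$, acting on the variable $u$. Then $|D_uR_r\chi|\le1$. The mild equation restarted at $s$ and (P) give
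\[
\|\chi(U_t,V_s)-R_{t-s}\chi(Z_s)\|_2\le C\sqrt{t-s}+C(t-s)\Lambda(z).
\]
Let $m(r)=\E(R_r\chi-\chi)^2(Z_s)$. By \eqref{ibp} with $Y=(R_r\chi-\chi)D_uR_r\chi$,
\[
m'(r)=2\E\ip{Y}{J_s}-\E\ip{D_u(R_r\chi-\chi)}{D_uR_r\chi}\le2\sqrt{m(r)}\,\|J_s\|_2+2 .
\]
Since $m(0)=0$, this implies $\sqrt{m(r)}\le\sqrt{2r}+2r\|J_s\|_2$. Take $r=t-s$ and use \eqref{score} with $\theta=0$.
\end{proof}

The second consequence is a Bochner inequality under the law of $Z_t$.

\begin{lemma}\label{bochner}
Let $2\e\le t\le1$, and let $\Psi:H\to\mathbb R$ be smooth with bounded derivatives. Then
\[
\big\|\Lambda(Z_t)\,|D^2\Psi(U_t)|_{HS}\big\|_2\le C\big\|\Lambda(Z_t)\big(|\A\Psi(U_t)|+|D\Psi(U_t)|(1+|J_t|)\big)\big\|_2 .
\]
\end{lemma}
\begin{proof}
Let $\Xi=D^2\Psi\,D\Psi-2(\A\Psi)D\Psi$. From $D\A\Psi=\A D\Psi+A_1D\Psi$ we get
\[
\dv\Xi=\tfrac12|D^2\Psi|_{HS}^2-\ip{A_1D\Psi}{D\Psi}-2(\A\Psi)^2\ge\tfrac12|D^2\Psi|_{HS}^2-2(\A\Psi)^2 .
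\]
The weight $\omega=1+|u|^2+|v|^2$ is comparable to $\Lambda^2$ and satisfies $|D_u\omega|\le\omega$. Formula \eqref{ibp} with $Y=\omega\,\Xi$ yields
\[
\tfrac12\E\,\omega|D^2\Psi|^2_{HS}\le2\E\,\omega(\A\Psi)^2+\E\,\omega\big(|D^2\Psi|_{HS}+2|\A\Psi|\big)|D\Psi|\big(|J_t|+\tfrac12\big).
\]
Young's inequality concludes the proof.
\end{proof}

\section{Order of convergence}\label{s7}
An observer of the slow component alone sees the drift $A_1U_t+\Fb(U_t)+b_t$, where
\[
b_t=\E[\Ft(Z_t)\,|\,\mathcal F^U_t].
\]
We first show that $b$ is small.

\begin{proposition}\label{filter}
In a regular system, $\|b_t\|_2\le C\big(\sqrt\e+\min(1,\e/t)\big)\Lambda(z)$ for $0<t\le1$.
\end{proposition}
\begin{proof}
By \eqref{a1} we may assume $t\ge4\e$. Fix $t$ and enlarge the filtration to $\mathcal G_r=\mathcal F_r\vee\mathcal F^U_t$, $r\le t$. Since $F$ has linear growth, there is $\QQ\sim\PP$ under which $\hat W^1=W^1+\int F(Z_r)dr$ and $W^2$ are independent Wiener processes, and
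\[
\Ent_{\mathcal F_s}(\PP|\QQ)=\tfrac12\E\int_0^s|F(Z_r)|^2dr .
\]
The $\sigma$-algebra $\mathcal G_0$ is generated by $\hat W^1$ on $[0,t]$, and $\mathcal G_r=\mathcal G_0\vee\sigma(W^2_s,s\le r)$. By (E), $W^2-\int\gamma_rdr$ is a $(\PP,\mathcal G_r)$-Wiener process for some $\gamma$. As $\mathcal G_t=\mathcal F_t$ and $\mathcal G_s\supset\mathcal F_s$,
\begin{equation}\label{info}
\E\int_s^t|\gamma_r|^2dr=2(\Ent_{\mathcal G_t}-\Ent_{\mathcal G_s})\le2(\Ent_{\mathcal F_t}-\Ent_{\mathcal F_s})\le C(t-s)\Lambda(z)^2 .
\end{equation}

Now $U_t$ is $\mathcal G_0$-measurable, so It\^o's formula applies to $r\mapsto\Phi_{(t-r)/\e}(U_t,V_r)$. It shows that $b_t$ is the conditional expectation, given $\mathcal G_0$, of
\[
\Phi_{t/\e}(U_t,v)+\int_0^tD_v\Phi_{(t-r)/\e}(U_t,V_r)\Big(\frac{\gamma_r}{\sqrt\e}+\frac{G(U_r,V_r)-G(U_t,V_r)}{\e}\Big)dr .
\]
We estimate each part in $L^2$ with Lemma \ref{corr}. The first term, and the $G$ term on $[0,t/2]$, are at most $Ce^{-ct/\e}\Lambda(z)\le C(\e/t)\Lambda(z)$. For the $\gamma$ term, cut $[0,t]$ into intervals of length $\e$, starting from $t$. By \eqref{info} it is at most
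\[
C\sum_{j\ge0}e^{-cj}\sqrt{(j+1)\e}\,\Lambda(z)\le C\sqrt\e\,\Lambda(z).
\]
By Lemma \ref{half} and the last bound of Lemma \ref{corr}, the $G$ term on $[t/2,t]$ is at most
\[
C\int_0^\infty x^{-1/2}e^{-cx}\Big(\sqrt{\e x}+\frac{\e x}{t}\Lambda(z)\Big)dx\le C\Big(\sqrt\e+\frac\e t\Big)\Lambda(z).\qedhere
\]
\end{proof}

Let $\mathbf P^\e_T$ and $\overline{\mathbf P}_T$ be the laws of $U^\e$ and $\Ub$ on $C([0,T];H)$.

\begin{proposition}\label{unit}
In any dimension, for $\e\le\e_0$, $\theta\in(0,\kappa]$ and $0<t_0\le t\le1$,
\begin{align}
\Ent(\mathbf P^\e_1|\overline{\mathbf P}_1)&\le C\e\Lambda(z)^2,\label{u1}\\
\|U_1\|_4&\le\|\Ub_1\|_4+C\e^{1/6}\Lambda(z),\label{u2}\\
d_w(\Law(U_t),\Law(\Ub_t))&\le C(t_0,\theta)\,\e\,\Lambda_\theta(z)^4 .\label{u3}
\end{align}
\end{proposition}
\begin{proof}
Both $\Ent$ and $d_w$ are jointly lower semicontinuous under weak convergence. By Proposition \ref{approx} we may therefore assume that the system is regular.

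The innovation process $I=W^1+\int(\Ft(Z_s)-b_s)ds$ is an $\mathcal F^U_t$-Wiener process, and $U$ solves \eqref{avg} with $I+\int b_sds$ in place of $W^1$. By Proposition \ref{filter}, $\int_0^1\|b_s\|_2^2ds\le C\e\Lambda(z)^2$. Entropy decreases under measurable maps, so (E) gives \eqref{u1}. Interpolation with $\|b_s\|_8\le C\Lambda(z)$ gives $\int_0^1\|b_s\|_4ds\le C\e^{1/6}\Lambda(z)$. Comparing $U$, by Gronwall's lemma, with the solution of \eqref{avg} driven by $I$, we get \eqref{u2}.

We turn to \eqref{u3}, and let the constants depend on $t_0,\theta$. Put $t_1=t_0/4$. We may assume $4\e\le t_1$, since otherwise the moment bounds suffice. For a smooth bounded $X:H\to H$ with bounded derivatives set
\[
\ell_s(X)=\ell^z_s(X)=\E\ip{\Ft(Z_s)}{X(U_s)},\qquad|X|_{1,w}=|X|_w+|DX|_w .
\]

\emph{Step 1: three bounds on $\ell$.} Since $\ell_s(X)=\E\ip{b_s}{X(U_s)}$, Proposition \ref{filter} gives
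\begin{equation}\label{l1}
|\ell_s(X)|\le C\sqrt\e\,\Lambda(z)^2|X|_w,\qquad t_1\le s\le1 .
\end{equation}

Next let $4\e\le s\le1$ and $\chi_r=\ip{\Theta_{(s-r)/\e}-B}{X}$, with $B$ a mollified drift. In It\^o's formula the time derivative of $\chi_r$ cancels the fast generator. Hence, by \eqref{ibp}, for $r\in[s/2,s]$,
\[
\frac{d}{dr}\E\chi_r(Z_r)=\E\big(\A\chi_r+\ip{F}{D_u\chi_r}\big)(Z_r)=\E\ip{J_r+F(Z_r)}{D_u\chi_r(Z_r)} .
\]
We bound this by the Cauchy--Schwarz inequality and \eqref{score}, integrate, and let $B\to\Fb$. Then $DB\to D\Fb$ boundedly and pointwise, and Lemma \ref{corr} gives, for $\vartheta\in\{0,\theta\}$,
\begin{equation}\label{l2}
|\ell_s(X)|\le C\big(e^{-cs/\e}+\e s^{\vartheta-1}\Lambda_\vartheta(z)\big)\sup_{s/2\le r\le s}\big\|\Lambda(Z_r)(|X|+|DX|)(U_r)\big\|_2 .
\end{equation}
The supremum is at most $C\Lambda(z)^2|X|_{1,w}$.

In particular $|\ell^{z'}_{t_1}(X)|\le C\e\Lambda(z')^3|X|_{1,w}$ for every $z'$. By the Markov property, $\ell_s(X)$ is the integral of $z'\mapsto\ell^{z'}_{t_1}(X)$ against $\Law(Z_{s-t_1})$. For two laws $\nu,\nu'$ we have $\int\Lambda^3d|\nu-\nu'|\le\big(2d_{TV}(\nu,\nu')\,(\nu+\nu')(\Lambda^6)\big)^{1/2}$. So Lemma \ref{time} gives
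\begin{equation}\label{l3}
|\ell_{t-r}(X)-\ell_t(X)|\le C\e\,r^{\kappa/2}\Lambda(z)^4|X|_{1,w},\qquad\e\le r\le t_1 .
\end{equation}

\emph{Step 2: conclusion.} Let $\phi\in C_c^\infty(H)$ with $|\phi|_w\le1$; such functions determine $d_w$. Let $\psi_r=P^B_r\phi$. By It\^o's formula and Lemma \ref{schauder},
\[
\E\phi(U_t)-\E\phi(\Ub_t)=\lim_{B\to\Fb}\int_0^t\ell_{t-r}(D\psi_r)dr .
\]
With $\Psi=\int_\e^{t_1}\psi_rdr$, the integral equals
\[
\int_0^\e\ell_{t-r}(D\psi_r)dr+\int_\e^{t_1}(\ell_{t-r}-\ell_t)(D\psi_r)dr+\int_0^{t-t_1}\ell_s(D\psi_{t-s})ds+\ell_t(D\Psi).
\]
We bound the four terms using Lemma \ref{schauder}.

By \eqref{l1} the first is at most $C\sqrt\e\,\Lambda(z)^2\int_0^\e r^{-1/2}dr\le C\e\Lambda(z)^2$.

By \eqref{l3} the second is at most $C\e\Lambda(z)^4\int_0^1r^{\kappa/2-1}dr\le C\e\Lambda(z)^4$.

In the third, $|D\psi_{t-s}|_{1,w}\le C$. We use \eqref{a1} for $s\le4\e$, and \eqref{l2} with $\vartheta=\theta$ for $s>4\e$. This gives $C\e\Lambda_\theta(z)^3$.

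For the fourth, note that $|D\Psi|_w\le C$. The Kolmogorov equation gives $\A\Psi=\psi_{t_1}-\psi_\e-\ip{B}{D\Psi}$, so that $|\A\Psi|\le C\Lambda^2$. By Lemma \ref{bochner} and \eqref{score}, the supremum in \eqref{l2}, for $s=t$ and $X=D\Psi$, is at most $C\Lambda(z)^3$. Hence $|\ell_t(D\Psi)|\le C\e\Lambda(z)^4$.
\end{proof}

We can now prove the two main results. In both, $\e_1\in(0,\e_0]$ depends only on $\zeta,L,\delta$.

\begin{theorem}\label{t1}
Assume Hypotheses \ref{h1}--\ref{h4}. For all $\e\le\e_1$, $u\in H$, $v\in K$ and $T>0$,
\[
2\,d_{TV}(\mathbf P^\e_T,\overline{\mathbf P}_T)^2\le\Ent(\mathbf P^\e_T|\overline{\mathbf P}_T)\le C\e\,\big(1+T+|u|^2+|v|^2\big).
\]
\end{theorem}
\begin{proof}
We first bound the moments for all times. By \eqref{u2}, Lemma \ref{harris} and \eqref{a1},
\[
\|U_1\|_4\le e^{-\delta}|u|+C+C\e^{1/6}\Lambda(z),\qquad\|V_1\|_4\le C_1(1+|u|+\e|v|).
\]
Let $\Lambda_*(z)=|u|+\frac{1-e^{-\delta}}{2C_1}|v|$. If $\e_1$ is small enough, then $\|\Lambda_*(Z_1)\|_4\le\frac{3+e^{-\delta}}{4}\Lambda_*(z)+C$. Iterating with the Markov property, and using \eqref{a1} between integer times, we get
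\begin{equation}\label{mom}
\|\Lambda(Z_t)\|_4\le C\big(1+e^{-ct}\Lambda(z)\big),\qquad t\ge0 .
\end{equation}

Given $\mathcal F^U_k$, the law of $U$ on $[k,k+1]$ is a mixture of laws $\mathbf P^\e_1$ with initial data $(U_k,y)$, where $y$ has the conditional law of $V_k$. The chain rule for the entropy, its convexity and \eqref{u1} give
\[
\Ent(\mathbf P^\e_n|\overline{\mathbf P}_n)\le C\e\sum_{k=0}^{n-1}\E\Lambda(Z_k)^2\le C\e\big(n+\Lambda(z)^2\big).
\]
Take $n=\lceil T\rceil$ and use Pinsker's inequality.
\end{proof}

\begin{theorem}\label{t2}
Assume Hypotheses \ref{h1}--\ref{h4}, and let $\theta\in(0,\kappa]$ and $t_0>0$. There is $C=C(t_0,\theta)$ such that, for all $\e\le\e_1$, $u\in D((-A_1)^\theta)$, $v\in K$, $t\ge t_0$ and every Borel function $\phi$ with $|\phi(x)|\le1+|x|$,
\[
|\E\phi(U^\e_t)-\E\phi(\Ub_t)|\le C\e\,\big(1+e^{-ct}(|u|_\theta+|v|)^4\big).
\]
Moreover \eqref{sys} has an invariant probability measure, and the $H$-marginal $\pi^\e$ of any such measure satisfies $d_w(\pi^\e,\overline\pi)\le C\e$.
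\end{theorem}
\begin{proof}
We may assume $t_0\le1/2$. Let $n=\lceil t\rceil$ and $h=t/n\in[t_0,1]$, and put $\phi_k=\overline P_{t-(k+1)h}\phi-\overline\pi(\phi)$. Then
\[
\E\phi(U_t)-\overline P_t\phi(u)=\sum_{k=0}^{n-1}\E\big[\phi_k(U_{(k+1)h})-\overline P_h\phi_k(U_{kh})\big].
\]
By the Markov property, \eqref{u3} and Lemma \ref{harris}, the $k$-th term is bounded in absolute value by $C\e\,e^{-c(t-kh)}\E\Lambda_\theta(Z_{kh})^4$. By \eqref{a2} and \eqref{mom}, $\E\Lambda_\theta(Z_{kh})^4\le C(1+e^{-ckh}\Lambda_\theta(z)^4)$. Summing over $k$, and decreasing $c$, we get the first claim.

By \eqref{a2}, \eqref{a3} and \eqref{mom} the laws of $Z_t$, $t\ge1$, are tight. As $\mathcal P_t$ is Feller, an invariant measure exists. Let $\phi$ be bounded with $|\phi|_w\le1$. The first claim, applied from time $1$, and Lemma \ref{harris} give $\limsup_{t\to\infty}|\E\phi(U_t)-\overline\pi(\phi)|\le C\e$ for every $z\in H\times K$. We integrate in $z$ against an invariant measure and use Fatou's lemma.
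\end{proof}

\begin{remark}
Without Hypothesis \ref{h4}, iterating \eqref{a1} in place of \eqref{mom} gives Theorem \ref{t1}, and the first estimate of Theorem \ref{t2} for $t\le T$, with constants that also depend on $T$.
\end{remark}

\begin{proposition}\label{sharp}
Let $F(u,v)=\ip{v}{e_1'}e_1$, $G=0$ and $z=0$. Then Hypotheses \ref{h2}--\ref{h4} hold, and for $\e\le1/4$ and $T\ge1$,
\[
d_{TV}(\mathbf P^\e_T,\overline{\mathbf P}_T)\ge c\min(1,\sqrt{\e T}),\qquad d_{TV}(\Law(U^\e_T),\Law(\Ub_T))\ge c\e,
\]
where $c=c(\alpha_1,\beta_1)>0$.
\end{proposition}
\begin{proof}
Here $\Fb=0$. The process $Y=\ip{V}{e_1'}$ is centered Gaussian and independent of $W^1$. Its covariance is
\[
\E Y_sY_r=(2\beta_1)^{-1}e^{-\beta_1|r-s|/\e}\big(1-e^{-2\beta_1(s\wedge r)/\e}\big).
\]
This is nonnegative, and at least $c$ when $s,r\ge\e/2$ and $|r-s|\le\e$. We use the bound $d_{TV}(\mathcal N(0,I+\Sigma),\mathcal N(0,I))\ge\frac1{100}\min(1,|\Sigma|_{HS})$, valid for matrices $\Sigma\ge0$ of any size \cite[Theorem 1.1]{DMR}.

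Let $X=\ip{U}{e_1}$. The process $X_t+\alpha_1\int_0^tX_sds=\ip{W^1_t}{e_1}+\int_0^tY_sds$ is a function of the slow path. Its $\lfloor T/\e\rfloor$ increments over consecutive intervals of length $\e$, divided by $\sqrt\e$, have covariance $I+\Sigma$ with $\Sigma_{kk}\ge c\e$. For $\Ub$ the covariance is $I$. Since $|\Sigma|_{HS}\ge c\sqrt{\e T}$, the first bound follows.

Next, $X_T$ is the sum of $\ip{\Ub_T}{e_1}$, whose variance is at most $1/(2\alpha_1)$, and of the independent variable $\int_0^Te^{-\alpha_1(T-s)}Y_sds$, whose variance is at least $c\e$. This gives the second bound.
\end{proof}

If no rate is asked for, no continuity is needed. In the next theorem, proved in Appendix \ref{appB}, solutions are understood in the weak sense. They exist and are unique in law by Girsanov's theorem.

\begin{theorem}\label{t3}
Assume only Hypothesis \ref{h1}, and let $F,G$ be bounded Borel maps. Then \eqref{frozen} has a unique invariant measure for each $x$, the map $\Fb$ is bounded and Borel, and $\Ent(\mathbf P^\e_T|\overline{\mathbf P}_T)\to0$ as $\e\to0$, for every $z\in H\times K$ and $T>0$.
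\end{theorem}

\begin{example}
On $(0,1)$, with Dirichlet conditions and independent space-time white noises $\dot w_1,\dot w_2$, consider
\[
\partial_tu_\e=\partial_\xi^2u_\e+f(u_\e,v_\e)+\dot w_1,\qquad\partial_tv_\e=\e^{-1}\big(\partial^2_\xi v_\e+g(u_\e,v_\e)\big)+\e^{-1/2}\dot w_2 .
\]
With $H=K=L^2(0,1)$ we have $\alpha_k=\beta_k=\pi^2k^2$, so Hypothesis \ref{h1} holds for any $\zeta\in(1/2,1)$. Let $f,g$ be Lipschitz and let $\lambda<\pi^2$. Hypothesis \ref{h3} holds if $g=g_0+g_1$, where $g_1$ is bounded and $b\mapsto g_0(a,b)-\lambda b$ is nonincreasing. Hypothesis \ref{h4} holds if $af(a,b)\le C+\lambda a^2$. Thus Theorems \ref{t1} and \ref{t2} apply, for instance, to
\[
f(a,b)=k_1\sin(a+b),\qquad g(a,b)=k_2\tanh b+k_3a,
\]
with arbitrary real $k_1,k_2,k_3$. Theorem \ref{t3} applies to all bounded Borel $f,g$.
\end{example}

\appendix
\section{Proof of Proposition \ref{approx}}\label{appA}
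Let $\Pi_n$ be the projection on the first $n$ eigenvectors, in $H$ or in $K$. On $\Pi_nH\times\Pi_nK$ let $F_n,G_n$ be the convolutions of $\Pi_nF,\Pi_nG$ with a smooth probability density supported in the ball of radius $1/n$. These systems are regular. They satisfy Hypotheses \ref{h1}--\ref{h3} with the stated constants, since Hypothesis \ref{h3} is preserved by projections, translations and averages of $G$.

The maps $F_n\circ\Pi_n$ and $G_n\circ\Pi_n$ are uniformly Lipschitz and converge pointwise to $F$ and $G$. Also $\Pi_n\Gamma^i\to\Gamma^i$ uniformly on $[0,1]$, because $\Gamma^i$ has continuous paths. Gronwall's lemma and dominated convergence give $Z^n\to Z$ for fixed $\e$. They also give the convergence of the frozen equations with parameter $\Pi_nx$ to \eqref{frozen}, on bounded time intervals.

Section \ref{s4} concerns only regular systems and does not use the present proposition. The first bound of Lemma \ref{mix} passes to the limit. As in that section, it implies that $\mu^x$ exists, is unique and satisfies $|\Theta_t(x,0)-\Fb(x)|\le Ce^{-ct}(1+|x|)$. The same inequality holds for the $n$-th system, and $\Theta^n_t(\Pi_nx,0)\to\Theta_t(x,0)$ for every $t$. Hence $\Fb_n(\Pi_nx)\to\Fb(x)$. By Lemma \ref{corr}, $[\Fb_n]+|\Fb_n(0)|\le C$, and so the same is true of $\Fb$. One more application of Gronwall's lemma gives $\Ub^n\to\Ub$.\qed

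\section{Proof of Theorem \ref{t3}}\label{appB}
Here constants may depend on $z,T,|F|_\infty,|G|_\infty$. The solution of \eqref{frozen} satisfies $\E|y_1|\le e^{-c}|y_0|+C$, and the shift argument of Lemma \ref{harris} applies because $G$ is bounded. By (H), $\mu^x$ exists, is unique, and
\begin{equation}\label{B1}
d_{TV}(P^x_n(y,\cdot),\mu^x)\le Ce^{-cn}(1+|y|)\qquad\text{uniformly in }x .
\end{equation}
Thus $\Fb=\lim_n\Theta_n(\cdot,0)$ is bounded and Borel. As in Proposition \ref{unit}, $U$ solves \eqref{avg} driven by the innovation process, with the additional drift $b$, which is now bounded. Girsanov's theorem gives $\Ent(\mathbf P^\e_T|\overline{\mathbf P}_T)=\frac12\E\int_0^T|b_t|^2dt$. So it suffices to show that $\E|b_t|\to0$ for each $t\in(0,T]$.

Fix $t$ and $n\in\mathbb N$, put $s=t-n\e$, and take $\e$ so small that $s-\e\ge t/2$. We work on the space of paths of $Z$ up to time $t$. Let $\PP$ be the law of $Z$, and $\PP'$ its law when $F$ is switched off after time $s$. Then $d_{TV}(\PP,\PP')\le C\sqrt{n\e}$.

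Let $\mathcal G=\mathcal F_s\vee\mathcal F^U_t$. Under $\PP'$, conditionally on $\mathcal G$, the process $V$ solves on $[s,t]$ the fast equation with the given input $U$. This is read from the Girsanov density, since $U$ and $V$ are independent when $F=G=0$. Let $\PP''$ agree with $\PP'$ on $\mathcal G$, but use on $[s,t]$ the constant input $U_t$. Then
\begin{equation}\label{B2}
\Ent(\PP'|\PP'')=\frac1{2\e}\int_s^t\E'|G(U_r,V_r)-G(U_t,V_r)|^2dr .
\end{equation}

We claim that \eqref{B2} tends to zero. Let
\[
\nu_1=\mathcal N\big(0,(-2A_1)^{-1}\big),\qquad\nu_2=\mathcal N\Big(0,\int_0^1e^{2\sigma A_2}d\sigma\Big),\qquad\nu=\nu_1\otimes\nu_2,
\]
and let $r,r'\in[s,t]$. Denote by $\PP^*$ the law of $Z$ when $F=0$ throughout and $G$ is switched off after time $r-\e$. Then $\Ent(\PP'|\PP^*)\le C(1+n)$. Under $\PP^*$, the law of $U_{r'}$ is $\mathcal N(e^{r'A_1}u,Q_{r'})$. Its entropy relative to $\nu_1$ is
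\[
\tfrac12\sum_k\big(2\alpha_ke^{-2r'\alpha_k}\ip{u}{e_k}^2-e^{-2r'\alpha_k}-\log(1-e^{-2r'\alpha_k})\big)\le C(t).
\]
Given $(U_{r'},V_{r-\e})$, the law of $V_r$ is $\nu_2$ shifted by $e^{A_2}V_{r-\e}$, and its entropy relative to $\nu_2$ is at most $\frac12|V_{r-\e}|^2$. Hence the $\PP^*$-law of $(U_{r'},V_r)$ has entropy at most $C(t)$ relative to $\nu$.

We apply twice the inequality $\rho(E)\le(\Ent(\rho|\rho')+\log2)/\log(1/\rho'(E))$. It shows that the $\PP'$-laws of $(U_{r'},V_r)$ are absolutely continuous with respect to $\nu$, uniformly in $\e,r,r'$. Now approximate $G$ in $\nu$-measure by Lipschitz maps bounded by $|G|_\infty$. This changes \eqref{B2} by an amount which is arbitrarily small, uniformly in $\e$. For a Lipschitz map the right side of \eqref{B2} tends to zero, because $\E'|U_t-U_r|^2\le C(t)(n\e)^{2\kappa}$ by the proof of \eqref{a2}. The claim follows.

Finally, $\E|b_t|=\E\ip{\Ft(Z_t)}{X}$ for a Borel function $X$ of the slow path with $|X|\le1$. By \eqref{B1}, $|\E''\ip{\Ft(Z_t)}{X}|\le Ce^{-cn}(1+\E|V_s|)\le Ce^{-cn}$. Since $d_{TV}(\PP,\PP'')\to0$, we obtain $\limsup_{\e\to0}\E|b_t|\le Ce^{-cn}$. Letting $n\to\infty$ ends the proof.\qed

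\end{document}
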